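\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Sss}{{\mathscr S}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bG}{{\bf G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\less}{\smallsetminus}
\newcommand{\id}{{\rm id}}
\newcommand{\TU}{\widetilde U}
\newcommand{\TV}{\widetilde V}
\newcommand{\TM}{\widetilde M}
\newcommand{\HV}{\widehat V}
\newcommand{\HH}{\check H}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\it #2}\ }

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
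\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{An explicit global model for a topological Kuranishi atlas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McDuff's theorem that a compact space with a topological Kuranishi atlas has a single finite dimensional model, whose domain is a weighted branched manifold and which determines the virtual fundamental class. Our model is defined by one equation, in which a cutoff function is subtracted from the length of an obstruction vector instead of multiplying it. The solutions form a manifold although the cutoff function is only continuous, and the coordinate changes of the atlas serve as attaching maps. No collars are chosen, and the construction does not use the taming theory of atlases.
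\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Let $X$ be a compact metrizable space that is locally the zero set of an equivariant map between finite dimensional spaces, divided by a finite group. Spaces of stable holomorphic maps are the motivating example \cite{FO}. In the language of McDuff--Wehrheim \cite{MW1,MW2,MW3}, these local descriptions form a Kuranishi atlas, with charts $(U_I,E_I,\Ga_I,s_I,\psi_I)$ indexed by subsets $I$ of a finite set $A$. One wants to extract from the atlas a fundamental class for $X$. The obstacle is that the dimension $d+\dim E_I$ of the domain $U_I$ varies with $I$.

For a smooth atlas one can perturb the sections $s_I$ and glue the perturbed zero sets \cite{MW3}. Pardon \cite{P} showed by sheaf theoretic methods that a class can still be defined when smoothness is replaced by a topological submersion condition. McDuff \cite{M2} then proved that, under an equivariant form of this condition, the charts can be thickened to a common dimension and assembled into one. This note gives a new proof of her two main theorems. The terms used in them are recalled in \S\ref{ss:defs}.

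\begin{thmA}
Let $\Kk$ be a $d$-dimensional weak Kuranishi atlas on $X$ that satisfies the submersion condition \eqref{eq:subm}. Put $E_A=\prod_{i\in A}E_i$, $\Ga_A=\prod_{i\in A}\Ga_i$ and $D=d+\dim E_A$. Then one can associate to $\Kk$ a $D$-dimensional weighted branched manifold $(M,\La)$ with an action of $\Ga_A$, an equivariant map $\Sss_M:M\to E_A$ whose zero set is compact, and a map $\psi:\Sss_M^{-1}(0)\to X$ that induces a homeomorphism $\Sss_M^{-1}(0)/\Ga_A\to X$. If $\Ga_A$ is trivial, $M$ is a topological manifold.
\end{thmA}

\begin{thmB}
If $\Kk$ is oriented, then $M$ is oriented and has a fundamental class $\mu_M$, and there is a unique class $[X]^{vir}_\Kk\in\HH_d(X;\Q)$ such that
\begin{equation}\label{eq:vir}
\langle [X]^{vir}_\Kk,b\rangle=(\Sss_M)_*(\mu_M\cap\psi^*b)\;\in\;\HH_{\dim E_A}(E_A,E_A\less\{0\};\Q)\cong\Q
\end{equation}
for all $b\in\HH^d(X;\Q)$. Here $\mu_M\cap\psi^*b\in\HH_{\dim E_A}(M,M\less\Sss_M^{-1}(0);\Q)$. The class $[X]^{vir}_\Kk$ is determined by the oriented concordance class of $\Kk$. When $\Kk$ is smooth it is the class constructed in \cite{MW3}.
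\end{thmB}

The proof in \cite{M2} starts from a tame shrinking of the atlas with Hausdorff realization, supplied by \cite{MW1,MW3}. It uses Pardon's deformation to the normal cone to build auxiliary manifolds over simplices, equips these with a compatible system of boundary collars, and then defines the attaching maps recursively by iterating the collars. We replace all of this by a formula. For a vector $e$ in a Euclidean space and a number $b\ge0$, put
\begin{equation}\label{eq:T}
T_b(e)=(\|e\|-b)_+\,\frac e{\|e\|},
\end{equation}
where $r_+=\max(r,0)$, and $e/\|e\|$ is always read as $0$ when $e=0$. The pieces of $M$ are open subsets of the spaces
\begin{equation}\label{eq:idea}
\bigl\{(e,x)\in E_A\times U_J\ \big|\ s^i_J(x)=T_{\be_i(x)}(e_i)\ \text{ for all } i\in A\bigr\},
\end{equation}
where $s^i_J$ is the component of $s_J$ in $E_i$ and the $\be_i$ are continuous cutoff functions. Where $\be_i=0$, the equation determines $e_i$. Where $\be_i>\|e_i\|$, it leaves $e_i$ free and says that $s^i_J(x)=0$, so that $x$ comes from a chart without the index $i$. Thus the pieces are already compatible with the coordinate changes. That they are manifolds follows from an explicit radial change of variables, Lemma~\ref{le:key}.

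The local product structures in the submersion condition are used to check that \eqref{eq:idea} is a manifold, but not to define it. They therefore need not be compatible with each other. Nor need they be equivariant, so our hypothesis is a little weaker than that of \cite{M2}. Apart from general topology and the properties of homology listed in Appendix~\ref{s:app}, the only results we quote are those that describe the class of \cite{MW3}, and these are needed only for the last sentence of Theorem~B.

Several ingredients are borrowed. Cutoff functions are used to build $M$ in the polyfold setting in \cite[Remark~1.3.8]{M2}. There they multiply $e$, which calls for differentiability; see Remark~\ref{rmk:mult}. Geometrically, \eqref{eq:idea} attaches an exterior collar of variable width to a real blowup. This device comes from Connelly's proof of the collaring theorem \cite{C}, a version of which is used in \cite[\S3.2]{M2}; exterior collars on Kuranishi spaces appear in \cite{FOOO}. The map $T_b$ is the soft thresholding of \cite{DJ}. Our sets $V_J$ are an explicit instance of the reductions of \cite{LT,MW1}. Finally, the description of the branching, the definition of $\mu_M$, and the plan of the proof of Theorem~B follow \cite[\S3.2]{MW3} and \cite[\S2.3]{M2}. Our pieces $M_J$ differ from those in \cite{M2}, and we do not claim that the two models are homeomorphic.

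\subsection{Definitions}\label{ss:defs}

Manifolds are topological, Hausdorff and second countable. A {\bf weak Kuranishi atlas} of dimension $d$ on $X$ consists of the following data; compare \cite[\S1.2]{M2}.
\begin{itemize}
\item A finite open cover $(F_i)_{i\in A}$ of $X$, and for each $i$ an even dimensional real representation $E_i$ of a finite group $\Ga_i$. We write $F_I=\bigcap_{i\in I}F_i$, $E_I=\prod_{i\in I}E_i\subset E_A$ and $\Ga_I=\prod_{i\in I}\Ga_i\subset\Ga_A$.
\item {\bf (Charts)} For each nonempty $I\subset A$, a manifold $U_I$ of dimension $d+\dim E_I$ with an action of $\Ga_I$, an equivariant map $s_I:U_I\to E_I$, and a map $\psi_I:s_I^{-1}(0)\to X$ that induces a homeomorphism $s_I^{-1}(0)/\Ga_I\to F_I$. We take $U_I=\emptyset$ if $F_I=\emptyset$.
\item {\bf (Coordinate changes)} For $I\subset J$, an invariant, relatively open subset $\TU_{IJ}\subset s_J^{-1}(E_I)$ that contains $s_J^{-1}(0)$ and on which $\Ga_{J\less I}$ acts freely, and an equivariant map $\rho_{IJ}:\TU_{IJ}\to U_I$ that identifies $\TU_{IJ}/\Ga_{J\less I}$ with an open subset of $U_I$. We require $\rho_{JJ}=\id_{U_J}$, and
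\[
s_I\circ\rho_{IJ}=s_J,\qquad \psi_I\circ\rho_{IJ}=\psi_J,\qquad \rho_{IJ}\circ\rho_{JK}=\rho_{IK}
\]
wherever both sides are defined.
\end{itemize}
Every atlas in the sense of \cite{M2} is a weak atlas. Choose an invariant inner product on each $E_i$, give $E_I$ the norm $\max_i\|e_i\|$, and let $E_{I,\de}$ be the open $\de$-ball about $0$. The {\bf submersion condition}, which we always assume, asks that each point of $\TU_{IJ}$ have an open neighborhood $W$ in $\TU_{IJ}$ for which there is an open embedding
\begin{equation}\label{eq:subm}
\phi:E_{J\less I,\de}\times W\to U_J,\qquad \phi(0,y)=y,\quad s^j_J(\phi(v,y))=v_j\ \ (j\in J\less I).
\end{equation}
An {\bf orientation} of $\Kk$ consists of invariant orientations of the $E_i$ and $U_I$ such that the maps $\phi$ preserve orientation when $W$ is oriented by $\rho_{IJ}$. Since the $E_i$ are even dimensional, the order of factors never matters.

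A {\bf concordance} from $\Kk^0$ to $\Kk^1$ is a $(d+1)$-dimensional weak atlas on $[0,1]\times X$ whose domains are manifolds with boundary $\p U_I=\p^0U_I\sqcup\p^1U_I$. The sets $W$ in \eqref{eq:subm} may now have boundary. Each $\p^\al U_I$ is closed and invariant, its preimage under $\rho_{IJ}$ is $\TU_{IJ}\cap\p^\al U_J$, and restricting all the data to the sets $\p^\al U_I$ and $\{\al\}\times X$ gives $\Kk^\al$. The index set $A^\al$ of $\Kk^\al$ is a subset of $A$, and the other indices contribute only empty charts at that end. In the oriented case the boundary orientation is that of $\Kk^1$ and the opposite of that of $\Kk^0$. This covers the concordances of \cite{MW3} and \cite{M2}.

Next we recall the definition of a branched manifold from \cite{M1}. A topological groupoid $\bG$ is {\bf \'etale} if its objects and morphisms form manifolds and its source and target maps are local homeomorphisms. It is {\bf nonsingular} if there is at most one morphism between any two objects. Let $|\bG|$ be its orbit space, and let $|\bG|_\Hh$ be the maximal Hausdorff quotient of $|\bG|$, through which all continuous maps from $|\bG|$ to Hausdorff spaces factor.

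\begin{defn}\label{def:wb}
A {\bf weighted branched manifold} is a space $|\bG|_\Hh$, with $\bG$ nonsingular and \'etale, together with a function $\La:|\bG|_\Hh\to\Q_{>0}$ that has the following property. Each point has an open neighborhood $N$ for which there are disjoint open sets of objects $B_1,\dots,B_\ell$ (the local branches) and positive rational weights $m_1,\dots,m_\ell$ such that
\begin{itemize}
\item the preimage of $N$ in $|\bG|$ is the union of the images of the $B_k$;
\item each $B_k$ maps homeomorphically onto a relatively closed subset of $N$;
\item for $q\in N$, $\La(q)$ is the sum of the weights of the branches whose images contain $q$.
\end{itemize}
It is oriented if the objects have an orientation that the morphisms preserve.
\end{defn}

\subsection{The model $(M,\La,\Sss_M)$}\label{ss:model}

We need three elementary preparations, whose proofs are in \S\ref{s:details}. The first is that, by Lemma~\ref{le:closed}, we may replace each $U_J$ by a canonical neighborhood of its zero set so that
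\begin{equation}\label{eq:closed}
\TU_{IJ}=s_J^{-1}(E_I),\qquad\text{and hence}\qquad \rho_{IK}=\rho_{IJ}\circ\rho_{JK}\ \text{ on all of }\TU_{IK}.
\end{equation}
We assume this from now on. The second, Lemma~\ref{le:height}, provides the following substitute for a partition of unity.

\begin{defn}\label{def:height}
A {\bf height function} is a continuous map $h=(h_i):X\sqcup\bigsqcup_JU_J\to[0,\infty)^A$ that is $\Ga_J$-invariant on $U_J$, satisfies $h\circ\rho_{IJ}=h$ and $h\circ\psi_J=h$, and is such that
\[
h_i=0\ \text{ on }X\less F_i,\qquad \max_ih_i>4|A|\ \text{ on }X.
\]
\end{defn}

For $t\in[0,\infty)^A$ and nonempty $J\subset A$, define the gaps and the cutoff functions
\[
g_J(t)=\min_{j\in J}t_j-\max_{k\notin J}t_k,\qquad \be_i(t)=\max_{J\not\ni i}\,(g_J(t)-2)_+,
\]
where an empty maximum is $0$. They have the following properties.
\begin{itemize}
\item[(G1)] The sets $J$ with $g_J(t)>0$ are nested. If $t_i$ is a largest coordinate of $t$, then $i$ lies in all these sets, and so $\be_i$ vanishes near $t$.
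\item[(G2)] If $g_J(t)\ge3$, then $\be_i(t)\ge1$ for all $i\notin J$.
\item[(G3)] If $\max_it_i>4|A|$, then $g_J(t)>4$ for some $J$.
\end{itemize}
Indeed, if $g_J(t)>0$ then the coordinates indexed by $J$ exceed all the others, which gives (G1), and (G2) is immediate. For (G3), list the coordinates in decreasing order, followed by $0$. The $|A|$ successive differences are gaps $g_J(t)$, and their sum is $\max_it_i$.

Fix a height function, and write $g_J,\be_i$ also for $g_J\circ h,\be_i\circ h$. The compact set $\{g_J\ge1\}\subset X$ lies in $F_J$, so its preimage $K_J\subset s_J^{-1}(0)$ under $\psi_J$ is compact. Choose an invariant, precompact open neighborhood $P_J$ of $K_J$ in $U_J$ on which $\max_ih_i>4|A|$. For $\eps>0$ and $I\subset J$ put
\begin{align*}
K_J(\eps)&=\{x\in\overline{P_J}\mid g_J(x)\ge1,\ \|s_J(x)\|\le\eps\},\\
V_J&=\{x\in P_J\mid g_J(x)>1,\ \|s_J(x)\|<\eps\},\\
\TV_{IJ}&=\{x\in V_J\cap\TU_{IJ}\mid g_I(x)>1\},\qquad V_{IJ}=\{x\in V_I\mid g_J(x)>1\}.
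\end{align*}
The third preparation, Lemma~\ref{le:red}, says that for all small $\eps$
\begin{equation}\label{eq:red}
K_J(\eps)\subset P_J,\qquad \rho_{IJ}(\TV_{IJ})=V_{IJ}\qquad\text{for all } I\subset J.
\end{equation}
Fix such an $\eps\le1$. The pieces of our model are
\begin{equation}\label{eq:MJ}
M_J=\bigl\{(e,x)\in E_{A,\eps}\times V_J\ \big|\ g_J(x)>3,\ \ s^i_J(x)=T_{\be_i(x)}(e_i)\ \ \forall i\in A\bigr\},
\end{equation}
where $s^i_J=0$ for $i\notin J$. Note that $\|s_J(x)\|\le\|e\|$ on $M_J$. By (G2) and \eqref{eq:closed},
\begin{equation}\label{eq:force}
(e,x)\in M_J,\quad I\subset J,\quad g_I(x)\ge3\quad\Longrightarrow\quad x\in\TV_{IJ}.
\end{equation}
For $I\subset J$ we may therefore define the attaching map
\[
\tau_{IJ}:\TM_{IJ}\to M_{IJ},\qquad \tau_{IJ}(e,x)=(e,\rho_{IJ}(x)),
\]
between the open sets $\TM_{IJ}=\{g_I>3\}\subset M_J$ and $M_{IJ}=\{g_J>3\}\subset M_I$. The next two results are proved in \S\ref{ss:thick} and \S\ref{ss:glue} respectively.

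\begin{prop}\label{prop:M}
\begin{enumerate}
\item[(i)] $M_J$ is a $D$-dimensional manifold, on which $\Ga_A$ acts by $\ga\cdot(e,x)=(\ga e,\ga|_Jx)$.
\item[(ii)] $\tau_{IJ}$ is a $\Ga_A$-equivariant covering map onto $M_{IJ}$. It is the quotient by the free action $\ga*(e,x)=(e,\ga x)$ of $\Ga_{J\less I}$.
\item[(iii)] If $\Kk$ is oriented, the $M_J$ have natural invariant orientations that the $\tau_{IJ}$ preserve.
\end{enumerate}
\end{prop}

Let $\sim$ be the equivalence relation on $\Mm=\bigsqcup_JM_J$ generated by $m\sim\tau_{IJ}(m)$. Let $\bM$ be the nonsingular groupoid whose object space is $\Mm$ and whose morphism space is the graph of $\sim$ in $\Mm\times\Mm$. Put $M=|\bM|_\Hh$, and let $\pi_J:M_J\to M$ be the projection. Continuous $\sim$-invariant maps from $\Mm$ to Hausdorff spaces descend to $M$. This applies to $h$, and to the map $(e,x)\mapsto e$, which defines $\Sss_M:M\to E_{A,\eps}$.

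\begin{thm}\label{thm:M}
\begin{enumerate}
\item[(i)] $M$ is locally compact and second countable, of covering dimension at most $D$. Each $\pi_J$ is a locally injective, proper map onto the open set $\{g_J>3\}\subset M$.
\item[(ii)] $\bM$ is \'etale, and the formula $\La(q)=\#\pi_J^{-1}(q)/|\Ga_J|$ for $q\in\pi_J(M_J)$ makes $M$ a weighted branched manifold. The group $\Ga_A$ acts on $\bM$, preserving $\La$. If $\Kk$ is oriented, so is $M$.
\item[(iii)] The map $\Sss_M:M\to E_{A,\eps}$ is equivariant and proper. The maps $(0,x)\mapsto\psi_J(x)$ define a map $\psi:\Sss_M^{-1}(0)\to X$ that induces a homeomorphism $\Sss_M^{-1}(0)/\Ga_A\to X$.
\end{enumerate}
\end{thm}

\subsection{An example}

\begin{example}
Let $A=\{1,2\}$, so that $\be_2=(h_1-h_2-2)_+$ and $\be_1=(h_2-h_1-2)_+$. Then $M_1$ is the product of $E_{2,\eps}$ with an open subset of $U_1$, and similarly for $M_2$. Where $|h_1-h_2|\le2$, the piece $M_{12}$ is the graph of $s_{12}$. As $h_1-h_2$ increases beyond $2$, each point of the submanifold $\{s^2_{12}=0\}$ is inflated to a ball of radius $\be_2$ in $E_2$, and the points off this submanifold are pushed out to $\|e_2\|>\be_2$. When $h_1-h_2>3$, only points of these balls satisfy $\|e\|<\eps$. There $M_{12}$ is open in $E_{2,\eps}\times\TU_{1,12}$, and so covers an open subset of $M_1$.\hfill$\Diamond$
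\end{example}

\begin{rmk}\label{rmk:mult}
The more familiar way to interpolate between the equations $s(x)=e$ and $s(x)=0$ is $s(x)=\chi(x)e$. If $\chi$ is only continuous, this need not define a manifold. For instance, if $s$ is the identity map of $E$ and $\chi(x)=\|x\|^{1/2}$, the solutions form two copies of $E$ that meet at one point.\hfill$\Diamond$
\end{rmk}

\section{The main arguments}

\subsection{The thickened domains}\label{ss:thick}

The vector $T_b(e)$ depends continuously on $(b,e)$. The set $T_b^{-1}(v)$ is the closed ball of radius $b$ if $v=0$, and is the single point $v+b\,v/\|v\|$ otherwise.

\begin{lemma}\label{le:key}
Let $E=E_1\times\dots\times E_n$ be a product of Euclidean spaces, let $W$ be any topological space, and let $b_1,\dots,b_n:E\times W\to[0,c]$ be continuous. Put
\[
Y=\bigl\{(e,v,y)\in E\times E\times W\ \big|\ v_j=T_{b_j(v,y)}(e_j)\ \text{ for all }j\bigr\}.
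\]
Then there is a homeomorphism $Y\to E\times W$ of the form $(e,v,y)\mapsto(w,y)$, such that $\|w-v\|\le c$ everywhere and $w=e$ wherever $v=0$.
\end{lemma}

\begin{proof}
Suppose first that $n=1$, and define
\[
w=e+\bigl(b(0,y)-b(v,y)\bigr)\frac e{\|e\|}.
\]
For fixed $y$, the points of $Y$ with $v=0$ are mapped by $w=e$ onto the closed ball of radius $b(0,y)$. Those with $v\ne0$ are parametrized by $v$, and are mapped by $w=v+b(0,y)\,v/\|v\|$ onto the complement of this ball. So we have a bijection with the two stated properties. Its inverse is
\[
v=T_{b(0,y)}(w),\qquad e=w+\bigl(b(v,y)-b(0,y)\bigr)\frac w{\|w\|}.
\]
Continuity of the two maps is in question only where $e=0$, respectively $w=0$. At such points $v=0$, so the continuous coefficient of the unit vector vanishes. Hence both maps are continuous.

For $n>1$, apply the case $n-1$ to the first $n-1$ equations, with $(v_n,y)$ as parameter. Their solution space acquires global coordinates $(w_1,\dots,w_{n-1},v_n,y)$, in which $b_n$ is again a continuous function. Now apply the case $n=1$ to the last equation, with $(w_1,\dots,w_{n-1},y)$ as parameter.
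\end{proof}

For $L\subset J$ define
\[
\HV_J^L=\bigl\{(e,x)\in E_L\times V_J\ \big|\ s^j_J(x)=T_{\be_j(x)}(e_j)\ \text{ for all }j\in L\bigr\},\qquad \HV_J=\HV_J^J.
\]
The projection $p:\HV_J^L\to V_J$ is proper, because $\|e_j\|\le\|s^j_J(x)\|+\be_j(x)$. It is surjective, and its fibers are products of balls and points. Therefore the preimage of every connected open set is connected. We say that a proper map of oriented manifolds has {\bf degree one} if it takes the fundamental class to the fundamental class. This condition is local on the target.

\begin{lemma}\label{le:mfld}
$\HV_J^L$ is a manifold of the same dimension as $V_J$. If $\Kk$ is oriented, then $\HV^L_J$ has a unique orientation for which $p$ has degree one.
\end{lemma}

\begin{proof}
Given $x_0\in V_J$, choose $i$ with $h_i(x_0)$ maximal. By (G1), $i\in J$ and $\be_i=0$ near $x_0$. Let $L_0$ be the set of $j\in L\less\{i\}$ with $s^j_J(x_0)=0$. For $j\in L\less L_0$, the $j$th equation expresses $e_j$ as a continuous function of $x$ near $x_0$, so we may discard both the equation and the variable $e_j$.

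The set $I=J\less L_0$ contains $i$, and $x_0\in\TU_{IJ}$ by \eqref{eq:closed}. Take $\phi:E_{L_0,\de}\times W\to V_J$ as in \eqref{eq:subm}. After shrinking $\de$ and $W$, the functions $\be_j\circ\phi$ extend to bounded continuous functions $b_j\ge0$ on $E_{L_0}\times W$. Then the preimage under $p$ of the image of $\phi$ is the open subset $\{\|v\|<\de\}$ of the space $Y$ in Lemma~\ref{le:key}. This proves the first claim.

In the coordinates of that lemma $p$ is the restriction of the map $(w,y)\mapsto(v,y)$, which is properly homotopic to the identity because $\|w-v\|$ is bounded. So $p$ has degree one over the image of $\phi$ if we declare the coordinates $(w,y)$ to be oriented. Over any open subset of $V_J$ at most one orientation gives degree one, since components have connected preimages. The local orientations therefore agree on overlaps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
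By (G2), the equations in \eqref{eq:MJ} with $i\notin J$ hold automatically. Hence $M_J$ is an open subset of the $D$-manifold $E_{A\less J}\times\HV_J$. It is invariant because $h$ is invariant and $T_b$ commutes with linear isometries. This proves (i).

The conditions in \eqref{eq:MJ} involve $x\in V_J$ only through $s_J(x)$ and $h(x)$, and $\rho_{IJ}$ preserves both. So by \eqref{eq:force} and \eqref{eq:red}, $\tau_{IJ}$ is the pullback of the principal $\Ga_{J\less I}$-covering $\rho_{IJ}:\TV_{IJ}\to V_{IJ}$ by the projection $M_{IJ}\to V_{IJ}$. This proves (ii).

Orient $M_J$ as an open subset of $E_{A\less J}\times\HV_J$. This orientation is invariant, by the uniqueness in Lemma~\ref{le:mfld}. Given $I\subsetneq J$, put $L=J\less I$. The projection $r:\HV_J\to\HV_J^L$ has degree one, since degrees multiply on each component. By (G2), the open subset $\{\|e\|<1,\ g_I>3\}$ of $\HV_J^L$ is the product
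\[
O=E_{L,1}\times\{y\in\TV_{IJ}\mid g_I(y)>3\}.
\]
Its orientation is the product orientation, because at its points the oriented coordinates constructed above have $L_0=L$, $v=0$ and hence $w=e$. Over $O$, the map $r$ is the product of the identity of $E_{L,1}$ with the pullback of $p:\HV_I\to V_I$ by $\rho_{IJ}$. So $r$ also has degree one over $O$ when $r^{-1}(O)$ is oriented by the local homeomorphism $(e,x)\mapsto(e,\rho_{IJ}(x))$ to $E_L\times\HV_I$. As $r$ is proper and surjective with connected fibers, these two orientations of $r^{-1}(O)$ coincide. Since $\TM_{IJ}$ is open in $E_{A\less J}\times r^{-1}(O)$, this proves (iii).
\end{proof}

\subsection{Assembling the pieces}\label{ss:glue}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
We repeatedly use the following consequence of (G1) and Proposition~\ref{prop:M}~(ii).
\begin{itemize}
\item[$(*)$] A point of $\Mm$ at which $g_J>3$ is either an image or a preimage of a point of $M_J$ under one of the attaching maps.
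\end{itemize}

\step{1}{Description of $M$.}
Let $C_I$ be the closure of $\{g_I>3\}$ in $\Mm$. For $m=(e,x)\in M_J$, the sets $I$ with $m\in C_I$ are nested and include $J$. Let $I(m)$ be the smallest of them. By \eqref{eq:force} we may define
\[
R(m)=\bigl(I(m),\,e,\,\rho_{I(m)J}(x)\bigr).
\]
The attaching maps are local homeomorphisms between open sets and preserve $h$. Hence they preserve $I(m)$, and by \eqref{eq:closed} they preserve $R$. Let $M'$ be the quotient space of $\Mm$ whose points are the fibers of $R$, with projections $\pi_J:M_J\to M'$. We claim that $M'=M$.

By \eqref{eq:force}, for $I\subset J$ the formula $\ga*(e,x)=(e,\ga x)$ defines a free action of $\Ga_{J\less I}$ on the closed set $\{g_I\ge3\}\subset M_J$. It preserves $\TM_{IJ}$, and hence also its closure $C_I\cap M_J$. So if $m'=\ga*m$ with $\ga\in\Ga_{J\less I(m)}$, then $I(m')\subset I(m)$. Then $\ga^{-1}\in\Ga_{J\less I(m')}$, and the same argument gives $I(m)\subset I(m')$. It follows that
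\begin{equation}\label{eq:fiber}
\pi_J^{-1}(\pi_J(m))=\Ga_{J\less I(m)}*m.
\end{equation}
All $m'$ near $m=(e,x)$ have $I(m')\supset I(m)$, and $x$ has a neighborhood that is disjoint from its translates by the nontrivial elements of $\Ga_{J\less I(m)}$. Thus $\pi_J$ is locally injective.

The function $h$ descends to $M'$, and by $(*)$ the image of $\pi_J$ is the open set $\{g_J>3\}$. If a subset of this image has open preimage in $M_J$, then by $(*)$ its preimage in every $M_K$ is open. So $\pi_J$ is a quotient map onto its image. By \eqref{eq:fiber}, the saturation of a closed set $C\subset M_J$ is
\[
{\textstyle\bigcup_{I\subset J}}\ \Ga_{J\less I}*(C\cap C_I),
\]
which is closed. Thus $\pi_J$ is a closed map onto its image, with finite fibers. Such a map is proper, and its image is Hausdorff, locally compact and second countable \cite[\S31, Exercise~7]{Mu}. Two points of $M'$ are either separated by $h$ or lie in the same open set $\{g_J>3\}$. Hence $M'$ is Hausdorff.

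A continuous $\sim$-invariant map from $\Mm$ to a Hausdorff space is invariant under the $*$ action of $\Ga_{J\less I}$ on $\TM_{IJ}$, and so also on the closure $C_I\cap M_J$. By \eqref{eq:fiber} and $(*)$ it factors through $M'$. Therefore $M'=M$. Since the $\pi_J$ are locally injective, $M$ is a countable union of embedded compact $D$-discs, and so has dimension at most $D$. This proves (i).

\step{2}{Branches and weights.}
The map $\Mm\to|\bM|$ is open, because $\sim$ is generated by local homeomorphisms between open sets. It is locally injective because the $\pi_J$ are. So it is a local homeomorphism, as are its pullbacks, the source and target maps of $\bM$. By Proposition~\ref{prop:M}, the action of $\Ga_A$ and the orientation pass to $\bM$. By \eqref{eq:fiber} we have $\La(\pi_J(m))=1/|\Ga_{I(m)}|$, so $\La$ is well defined and invariant.

Given $q\in\pi_J(M_J)$, choose disjoint open neighborhoods $B_1',\dots,B'_\ell$ of the points of $\pi_J^{-1}(q)$, on each of which $\pi_J$ is injective. Since $\pi_J$ is closed onto its image, $q$ has an open neighborhood $N\subset\pi_J(M_J)$ with $\pi_J^{-1}(N)\subset\bigcup_kB'_k$. Each set $B_k=B_k'\cap\pi_J^{-1}(N)$ is open and closed in $\pi_J^{-1}(N)$, and so maps homeomorphically onto a closed subset of $N$. Give it the weight $1/|\Ga_J|$. The first condition in Definition~\ref{def:wb} holds by $(*)$, and the last by the definition of $\La$. This proves (ii).

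\step{3}{The zero set.}
Let $0\le\si<\eps$. By (G3) and $(*)$, the set $\{\|\Sss_M\|\le\si\}$ is the union of the images of the sets
\[
\{(e,x)\in M_J\mid g_J(x)\ge4,\ \|e\|\le\si\}.
\]
Each of these is compact: since $K_J(\si)\subset P_J$, it is a closed subset of $\{\|e\|\le\si\}\times K_J(\si)$. Hence $\Sss_M$ is proper as a map to $E_{A,\eps}$. It is clearly equivariant.

The points of $M_J$ with $e=0$ are the pairs $(0,x)$ with $s_J(x)=0$ and $g_J(x)>3$. The point $\psi_J(x)$ is determined by $R(0,x)$, so $\psi$ is well defined, continuous and invariant. It is surjective by (G3). Two points with the same image under $\psi$ have the same height, so they come from the same $M_J$, where they differ by an element of $\Ga_J$. Thus $\Sss_M^{-1}(0)/\Ga_A\to X$ is a continuous bijection from a compact space to a Hausdorff space. This proves (iii).
\end{proof}

\subsection{Proof of Theorems A and B}\label{ss:AB}

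\begin{proof}[Proof of Theorem A]
All but the last sentence is contained in Theorem~\ref{thm:M}. If $\Ga_A$ is trivial, then each $\pi_J$ is injective by \eqref{eq:fiber}, and so is an open embedding.
\end{proof}

\begin{proof}[Proof of Theorem B]
The labels (a)--(d) refer to Appendix~\ref{s:app}. As there, $u$ denotes the generator of $\HH^{\dim E}(E,E\less\{0\})$ for whichever oriented vector space $E$ is in question.

\step{1}{Definition of the class.}
On the open set $\pi_J(M_J)$ consider the class
\begin{equation}\label{eq:mu}
\tfrac1{|\Ga_J|}\,(\pi_J)_*\,\mu_{M_J}.
\end{equation}
Two of these open sets meet only if their indices are nested, say $I\subset J$. The preimages of the intersection are then $M_{IJ}$ and $\TM_{IJ}$, and $\tau_{IJ}$ is an orientation preserving covering of degree $|\Ga_J|/|\Ga_I|$. So the classes \eqref{eq:mu} agree on overlaps. By (c) they are the restrictions of a unique class $\mu_M\in\HH^\infty_D(M)$. Define
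\begin{equation}\label{eq:def}
[X]^{vir}_\Kk=\psi_*\bigl(\mu_M\cap\Sss_M^*u\bigr)\in\HH_d(X;\Q).
\end{equation}
By (d), both sides of \eqref{eq:vir} equal $\langle\mu_M,\psi^*b\cup\Sss_M^*u\rangle$. Formula \eqref{eq:vir} determines the class, since $\HH_d(X;\Q)$ is the dual of $\HH^d(X;\Q)$.

\step{2}{Independence of choices and concordance invariance.}
The choices were $\eps$, the sets $P_J$, the height function, and the inner products. Decreasing $\eps$ replaces $M$ by an open neighborhood of $\Sss_M^{-1}(0)$, and two choices of $P_J$ give the same $V_J$ for small $\eps$, by Lemma~\ref{le:red}. So neither affects \eqref{eq:def}.

Let $\Kk^{01}$ be an oriented concordance with index set $A$, and fix inner products on its spaces $E_i$. Let $h^0,h^1$ be height functions for $\Kk^0,\Kk^1$ with $\max_ih^\al_i>4|A|$ on $X$. We claim that they give the same class.

By Lemma~\ref{le:height}, the $h^\al$ extend to a height function for $\Kk^{01}$ whose components with $i\notin A^\al$ vanish at the end $\al$. Choose $P_J$ and $\eps$ for $\Kk^{01}$, and use their restrictions to build the models $M^\al$ of $\Kk^\al$. The arguments of \S\ref{ss:thick} and \S\ref{ss:glue} apply to $\Kk^{01}$, because in Lemma~\ref{le:key} the space $W$ is arbitrary and the coordinate $y$ is preserved. They give a space $M$ whose pieces $M_J$ are $(D+1)$-manifolds, with boundary equal to the part lying over $\p U_J$. By \eqref{eq:MJ}, the part over $\p^\al U_J$ is
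\[
\p^\al M_J=E_{A\less A^\al,\eps}\times M_J^\al.
\]
The map $p$ has degree one on the interior, and hence by (a) and (b) on the boundary. So the boundary orientation of $\p^\al M_J$ is the product orientation for $\al=1$ and its opposite for $\al=0$.

The union of the $\p M_J$ is a union of fibers of $R$. Its image $\p M$ is therefore closed in $M$, and it has dimension at most $D$. The above identifications induce maps
\[
\iota_\al:E_{A\less A^\al,\eps}\times M^\al\to\p M,\qquad \Sss_M\circ\iota_\al=\id\times\Sss_{M^\al},
\]
which are proper because $\id\times\Sss_{M^\al}$ is a proper map to $E_{A,\eps}$. Let $\mu_\al$ be the product of the fundamental classes of $E_{A\less A^\al,\eps}$ and $M^\al$. As in Step~1, the interiors of the $M_J$ define a class $\mu\in\HH^\infty_{D+1}(M\less\p M)$. Then
\[
\p\mu=(\iota_1)_*\mu_1-(\iota_0)_*\mu_0\ \in\HH^\infty_D(\p M).
\]
Indeed, on $\{g_J>3\}$ both sides restrict to $|\Ga_J|^{-1}(\pi_J)_*\mu_{\p M_J}$, so they are equal by (c). By exactness, $(\iota_0)_*\mu_0$ and $(\iota_1)_*\mu_1$ have the same image in $\HH_D^\infty(M)$. Take the cap product with $\Sss_M^*u$, and push forward by $\Sss_M^{-1}(0)\to[0,1]\times X\to X$. By (d) this gives the classes \eqref{eq:def} of $M^0$ and $M^1$, which proves the claim.

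Applied to the product concordance $[0,1]\times\Kk$, the claim shows that the class does not depend on $h$. A second invariant inner product on $E_i$ has the form $\langle Q_i\cdot,Q_i\cdot\rangle$ with $Q_i$ equivariant and positive definite. With $Q=(Q_i)$, the map $(e,x)\mapsto(Qe,x)$ shows that using these inner products is the same as replacing each $s_J$ by $Qs_J$. The sections $((1-\la)\id+\la Q)s_J$ on $[0,1]\times U_J$ form a concordance, so the class does not depend on the inner products either. Finally, the claim applies to any oriented concordance, since a height function may be multiplied by a large constant.

\step{3}{Comparison with the perturbative class.}
Let $\Kk$ be smooth, so that \eqref{eq:subm} follows from the tangent bundle condition and the implicit function theorem. The construction in \cite{MW3} begins by passing to a preshrunk tame shrinking, with domains $U_J'\subset U_J$. This does not change our class, because the domains $([0,1)\times U_J)\cup([0,1]\times U_J')$ form a concordance. So we assume that $\Kk$ is such a shrinking; it then already satisfies \eqref{eq:closed}. We recall what we need from \cite[\S3]{MW3}.

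The quotient $|\Kk|$ of $\bigsqcup_JU_J$ by the group actions and coordinate changes contains $X$, and is given a metric for which the projections $\pi_\Kk:U_J\to|\Kk|$ are continuous. Let $\Ww_k$ be the $1/k$-neighborhood of $X$. A {\it reduction} is a family of invariant, precompact open sets $V_J\subset U_J$ whose images cover $X$, such that each nonempty $V_J$ meets $s_J^{-1}(0)$, and $\pi_\Kk(\overline{V_I})$ meets $\pi_\Kk(\overline{V_J})$ only if $I,J$ are nested. The following holds for any reduction.
\begin{itemize}
\item[(P1)] There are neighborhoods $N_{IJ}$ of $\overline{V_J}\cap\rho_{IJ}^{-1}(V_I)$ in $U_J$ such that, for all small $\si>0$, there is an {\it adapted perturbation} $\nu$ with the following properties. It consists of smooth maps $\nu_J:V_J\to E_J$ with $s_J+\nu_J$ transverse to $0$, and
\[
\|\nu_J\|<\si,\qquad \nu_J=\nu_I\circ\rho_{IJ}\ \text{ on }V_J\cap\rho_{IJ}^{-1}(V_I),\qquad \nu_J(V_J\cap N_{IJ})\subset E_I.
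\]
See \cite[Definition~3.3.1, Proposition~3.3.3]{MW3}. The last property is strong admissibility, whose radius is fixed before $\si$ is chosen.
\item[(P2)] Gluing the oriented manifolds $Z_J=(s_J+\nu_J)^{-1}(0)$ by the $\rho_{IJ}$ and taking the maximal Hausdorff quotient gives a compact weighted branched $d$-manifold $Z^\nu$. Over the image of $Z_J$ its local branches are the sheets of $Z_J$, with weight $1/|\Ga_J|$ \cite[Theorem~3.2.8]{MW3}. Thus its fundamental class $\mu_{Z^\nu}$, the weighted sum of those of the branches, is given there by the pushforward of $|\Ga_J|^{-1}\mu_{Z_J}$.
\item[(P3)] If $\pi_\Kk(V_J)\subset\Ww_k$ for all $J$, then the class of \cite{MW3} has image $(\pi_\Kk)_*\mu_{Z^\nu}$ in $\HH_d(\Ww_k;\Q)$. It is the only element of $\HH_d(X;\Q)$ with these images for all $k$ \cite[Theorem~3.3.5]{MW3}.
\end{itemize}

Fix $k$. Multiply $h$ by a constant greater than $1$ so that no $g_J$ has maximum exactly $1$ on $X$. Then for each $J$, either $K_J=\emptyset$ or $V_J$ meets $s_J^{-1}(0)$. So by (G1), (G3) and Lemma~\ref{le:red}, for small $\eps$ the sets $V_J$ of \S\ref{ss:model} form a reduction with image in $\Ww_k$. For $I\subsetneq J$, the compact sets $\{x\in\overline{V_J}\mid g_I(x)\ge2,\ \|s_J(x)\|\le\si\}$ decrease as $\si\to0$ to a subset of $\overline{V_J}\cap\rho_{IJ}^{-1}(V_I)$. Choose $\si<\eps$ so small that they lie in $N_{IJ}$, and take $\nu$ as in (P1). By (G1), we then have for all $I$ and $J$
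\begin{equation}\label{eq:nu}
x\in V_J,\quad \|s_J(x)\|\le\si,\quad g_I(x)\ge2\quad\Longrightarrow\quad\nu_J(x)\in E_I.
\end{equation}
In particular, where $\|s_J\|\le\si$, the component $\nu^i_J$ vanishes whenever $\be_i>0$. Hence
\begin{equation}\label{eq:shift}
T_{\be_i(x)}\bigl(e_i+\nu^i_J(x)\bigr)=s^i_J(x)+\nu^i_J(x)\qquad\text{if }(e,x)\in\HV_J,\ \|s_J(x)\|\le\si,\ i\in J.
\end{equation}

The maps $\nu_J$ and $\pi_\Kk$ descend to maps $\nu:M\to E_A$ and $\pi_\Kk:M\to\Ww_k$, and the latter extends $\psi$. For $0\le\la\le1$, the zeros of $\Sss_M+\la\nu$ lie in the compact set $\{\|\Sss_M\|\le\si\}$. So by (d), the image of \eqref{eq:def} in $\HH_d(\Ww_k;\Q)$ is $(\pi_\Kk)_*\zeta$, where
\[
\zeta=\mu_M\cap(\Sss_M+\nu)^*u\in\HH_d(Z),\qquad Z=(\Sss_M+\nu)^{-1}(0).
\]
If $\pi_J(e,x)\in Z$, then $\|s_J(x)\|\le\|e\|<\si$, and so $x\in Z_J$ by \eqref{eq:shift}. By \eqref{eq:force}, the image of $x$ in $Z^\nu$ depends only on $R(e,x)$. This defines a continuous map $\theta:Z\to Z^\nu$ with $\pi_\Kk\circ\theta=\pi_\Kk$. By (P3) it remains to prove that $\theta_*\zeta=\mu_{Z^\nu}$.

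By (c) and (G3) we may check this on each open set $\{g_J>3\}\subset Z^\nu$. This set lies in the image of $Z_J$. Indeed, let $z\in Z_K$ have $g_J(z)>3$. If $K\subset J$, then $z$ lifts to $Z_J$ by \eqref{eq:red}. If $J\subset K$, then $s_K(z)=-\nu_K(z)\in E_J$ by \eqref{eq:nu}, so that $z\in\TV_{JK}$. Now put
\[
O_J=\{x\in V_J\mid g_J(x)>3,\ \|s_J(x)\|<\si\},\qquad f(e,x)=e+\nu_J(x).
\]
By (P2) and \eqref{eq:mu}, we must show that $(e,x)\mapsto x$ takes $\mu_{M_J}\cap f^*u$ to $\mu_{Z_J\cap O_J}$.

The map $f$ has the same zeros in the two open subsets $M_J$ and $E_{A\less J}\times p^{-1}(O_J)$ of $E_{A\less J}\times\HV_J$, so we may compute in the second. There consider also
\[
f'(e,x)=\bigl(e_{A\less J},\,s_J(x)+\nu_J(x)\bigr).
\]
By \eqref{eq:shift}, each component of $f'$ is a nonnegative multiple of the corresponding component of $f$. Hence the linear homotopy from $f$ to $f'$ has no zeros outside $(f')^{-1}(0)$, and by (d) we may replace $f$ by $f'$. But $f'$ is the composite of the proper degree one map $\id\times p$ with $\id\times(s_J+\nu_J)$. So by (d) again, the class pushes forward to $\mu_{O_J}\cap(s_J+\nu_J)^*u=\mu_{Z_J\cap O_J}$, as required.
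\end{proof}

\section{Further details}\label{s:details}

Here we supply the three preparations used in \S\ref{ss:model}. They apply equally to concordances.

\subsection{Shrinking the domains}

\begin{lemma}\label{le:closed}
There are canonical invariant open neighborhoods $U_J'\subset U_J$ of the sets $s_J^{-1}(0)$ such that the restriction of $\Kk$ to the $U'_J$ satisfies \eqref{eq:closed}. For a concordance, their construction commutes with restriction to the two ends.
\end{lemma}

\begin{proof}
By induction on $|J|$, define
\[
U_J'=U_J\less{\textstyle\bigcup_{\emptyset\ne I\subsetneq J}}\bigl(s_J^{-1}(E_I)\less\rho_{IJ}^{-1}(U_I')\bigr).
\]
The sets removed are closed, invariant, and disjoint from $s_J^{-1}(0)$. By construction, $\rho_{IJ}$ is defined on all of $U'_J\cap s_J^{-1}(E_I)$ and maps it into $U'_I$. Since $\rho_{JK}$ preserves the sections, both sides of the cocycle identity are then defined on $U'_K\cap s_K^{-1}(E_I)$. The other axioms are inherited, and the last claim is clear from the formula.
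\end{proof}

\subsection{Height functions and the sets $V_J$}

\begin{lemma}\label{le:height}
Height functions exist. Moreover, suppose given a concordance with index set $A$, and height functions $h^\al$ for its ends with $\max_ih_i^\al>4|A|$ on $X$. Put $h^\al_i=0$ for $i\notin A^\al$. Then the $h^\al$ extend to a height function for the concordance.
\end{lemma}

\begin{proof}
On $X$, take a large multiple of a partition of unity $(\chi_i)$ subordinate to $(F_i)$. For a concordance, first extend $h^0_i,h^1_i$ by Tietze's theorem to a nonnegative function on $[0,1]\times X$ that vanishes outside $F_i$. Then add a large multiple of $\la(1-\la)\chi_i$, where $\la$ is the coordinate on $[0,1]$ and $(\chi_i)$ is now a partition of unity on $[0,1]\times X$. The inequality $\max_ih_i>4|A|$ holds near the ends by continuity, and elsewhere because the multiple is large.

We extend $h$ over $U_J$ by induction on $|J|$. It is prescribed as $h\circ\psi_J$ on $s_J^{-1}(0)$, as $h\circ\rho_{IJ}$ on $\TU_{IJ}$ for $I\subsetneq J$, and as $h^\al$ on $\p^\al U_J$. By \eqref{eq:closed} these sets are closed. The intersection $\TU_{IJ}\cap\TU_{I'J}$ is $\TU_{(I\cap I')J}$ if $I\cap I'\ne\emptyset$, and is $s_J^{-1}(0)$ otherwise. So the prescriptions agree on overlaps, by \eqref{eq:closed} and the inductive hypothesis. They are also invariant. Extend them by Tietze's theorem and average over $\Ga_J$.
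\end{proof}

\begin{lemma}\label{le:red}
Every neighborhood of $K_J$ contains $K_J(\eps)$ for small $\eps$, and \eqref{eq:red} holds for all small $\eps$.
\end{lemma}

\begin{proof}
If the intersection of a decreasing family of compact sets lies in an open set, then so does some member of the family. This gives the first claim, since $\bigcap_\eps K_J(\eps)=K_J$. We use the same fact twice more, for $I\subset J$.

First, the compact sets $K_J(\eps)\cap\TU_{IJ}\cap\{g_I\ge1\}$ decrease to a subset of $\rho_{IJ}^{-1}(K_I)$. So for small $\eps$ they are mapped into $P_I$. Second, the compact sets $K_I(\eps)\cap\{g_J\ge1\}$ decrease to $K_I\cap\{g_J\ge1\}$. A point of this set has footprint in $F_J$, so by equivariance it is the image of a point of $s_J^{-1}(0)$, which must lie in $K_J$. Hence for small $\eps$ these compact sets lie in the open set $\rho_{IJ}(P_J\cap\TU_{IJ})$. Since $\rho_{IJ}$ preserves $h$ and the sections, the two conclusions give $\rho_{IJ}(\TV_{IJ})\subset V_{IJ}$ and $V_{IJ}\subset\rho_{IJ}(\TV_{IJ})$.
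\end{proof}

\appendix

\section{Rational homology with closed supports}\label{s:app}

In this appendix, spaces are locally compact, second countable and Hausdorff, and coefficients are rational. Let $\HH_c^*$ be \v Cech cohomology with compact supports, and let $\HH^\infty_k(Y)={\rm Hom}(\HH^k_c(Y),\Q)$ be Borel--Moore homology. For compact $Y$ this is the \v Cech homology $\HH_k(Y;\Q)$. We use the following standard properties; see \cite[Chapters~4 and~10]{Ma} or \cite[Chapters~II and~V]{B}.

\begin{itemize}
\item[(a)] Classes can be restricted to open sets and pushed forward by proper maps, and properly homotopic maps give the same pushforward. For $C\subset Y$ closed there is an exact sequence
\[
\HH^\infty_{k+1}(Y\less C)\stackrel{\p}\longrightarrow\HH^\infty_k(C)\longrightarrow\HH^\infty_k(Y).
\]
Restriction, pushforward and $\p$ commute with one another.

\item[(b)] An oriented $n$-manifold $Y$ has a fundamental class $\mu_Y\in\HH_n^\infty(Y)$, which generates this group if $Y$ is connected. An orientation preserving $\ell$-fold covering takes the fundamental class to $\ell$ times the fundamental class. For a manifold with boundary, $\p$ takes the fundamental class of the interior to that of the boundary.

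\item[(c)] If $Y$ has covering dimension at most $n$, then $\HH^\infty_{n+1}$ vanishes on all open subsets of $Y$. The Mayer--Vietoris sequence of two open sets therefore begins
\[
0\to\HH^\infty_n(U\cup V)\to\HH^\infty_n(U)\oplus\HH^\infty_n(V)\to\HH^\infty_n(U\cap V).
\]
By induction, classes of degree $n$ on the members of a finite open cover that agree on overlaps are the restrictions of a unique class on $Y$.

\item[(d)] For $Z\subset Y$ closed there is a cup product $\HH_c^k(Z)\otimes\HH^n(Y,Y\less Z)\to\HH_c^{k+n}(Y)$. Given $\mu\in\HH^\infty_{k+n}(Y)$, $b\in\HH_c^k(Z)$ and $a\in\HH^n(Y,Y\less Z)$ with $n$ even, the cap products $\mu\cap a\in\HH^\infty_k(Z)$ and $\mu\cap b\in\HH_n(Y,Y\less Z)$ satisfy
\[
\langle\mu\cap a,b\rangle=\langle\mu,b\cup a\rangle=\langle\mu\cap b,a\rangle.
\]
We use this with $a=f^*u$, where $f$ maps $Y$ to an oriented $n$-dimensional vector space $E$, $f^{-1}(0)\subset Z$, and $u$ is the generator of $\HH^n(E,E\less\{0\})$. The class $\mu\cap f^*u$ is unchanged by homotopies of $f$ whose zeros stay in $Z$. It is compatible with enlarging $Z$ and with restriction to open sets. For proper $\pi:Y'\to Y$ we have $\pi_*(\mu'\cap(f\circ\pi)^*u)=(\pi_*\mu')\cap f^*u$. If $B$ is an open neighborhood of $0$ in another oriented even dimensional vector space, then $(\mu_B\times\mu)\cap(\id\times f)^*u=\mu\cap f^*u$. Finally, if $Y$ is a smooth oriented manifold and $f$ is smooth and transverse to $0$, then $\mu_Y\cap f^*u=\mu_{f^{-1}(0)}$.
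\end{itemize}

\end{document}
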